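\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tA}{\mathrm{A}}
\newcommand{\tD}{\mathrm{D}}
\newcommand{\tE}{\mathrm{E}}

\begin{document}

\begin{center}
{\Large\bf Log canonical thresholds of pluri-anticanonical divisors\\[1mm]
on Gorenstein canonical del Pezzo surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill
\begin{center}
\begin{minipage}{.93\linewidth}\small
\emph{Abstract.} We determine the $m$-th global log canonical threshold of a Gorenstein canonical del Pezzo surface for every $m$, in every degree and every characteristic. It equals the first threshold unless the surface has a singular point of one of ten types, and for these types we give closed formulas. As consequences, we find all such surfaces whose thresholds fail to stabilize, and we obtain an optimal lower bound for complex del Pezzo varieties of any dimension.

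\medskip
\emph{2020 Mathematics subject classification}: 14J26, 14J17, 14J45.
\end{minipage}
\end{center}
\noindent\hrulefill

\section{Introduction.}

The ground field is algebraically closed, and its characteristic is arbitrary unless we say otherwise. A \emph{del Pezzo surface} of degree $d$ is a normal projective surface $S$ with at worst Gorenstein canonical singularities such that $-K_S$ is ample and $K_S^2=d$.

Let $X$ be a variety with log terminal singularities, and write $A(v)$ for the log discrepancy of a divisorial valuation $v$. The log canonical threshold of an effective Cartier divisor $D$ is $c(X,D)=\inf_v A(v)/v(D)$.

\begin{Def}
For a Fano variety $X$ with log terminal singularities, put
$$\lct_m(X)=\inf\big\{m\cdot c(X,D)\ \big|\ D\in|-mK_X|\big\},\qquad \lct(X)=\inf_m\lct_m(X).$$
\end{Def}

These are the algebraic forms of the invariants $\alpha_m$ and $\alpha$ that Tian introduced to construct K\"ahler--Einstein metrics. He asked whether $\lct_m(X)$ is constant for large $m$ (\cite{Ti90}). For toric Fano manifolds it is (\cite{JR}). If $X$ is a complex Fano variety with $\lct(X)\le1$, then $\lct_m(X)=\lct(X)$ for sufficiently divisible $m$ (\cite{Bi21}). On the other hand, Jin \cite{Jin} computed the analogous sequence for a non-anticanonical polarization of one surface, and found that it does not stabilize.

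For complex del Pezzo surfaces, the first term and the infimum of the sequence have been studied thoroughly. Park computed $\lct_1$ for smooth surfaces and for surfaces of degree $1$ (\cite{Pa01}, \cite{Pa03}). The main theorem of Park and Won \cite{PW11} lists $\lct_1$ for singular surfaces of degrees $2$ to $7$. The following is known about the infimum.

\begin{Thm}\label{known}
Let $S$ be a complex del Pezzo surface of degree $d$. Then $\lct(S)$ equals $\lct_1(S)$ if $d\ge3$, equals $\lct_2(S)$ if $d=2$, and equals $\min\{\lct_2(S),\lct_3(S)\}$ if $d=1$.
\end{Thm}
\pf See \cite{Ch08}, \cite{Ch09}, \cite{PW10} and \cite{CK14}, where the values are also computed. \qed

In positive characteristic, the smooth case is due to Martinez-Garcia.

\begin{Thm}\label{smooth}
A smooth del Pezzo surface $S$ satisfies $\lct(S)=\lct_1(S)$.
\end{Thm}
\pf See \cite{MG14}. \qed

Here we determine the whole sequence, in every characteristic. We have to separate two kinds of $\tA_7$ points in degree $1$. Such a point is of type $\tA_7'$ if, on the minimal resolution, some $-1$-curve meets the middle curve of its exceptional chain. Otherwise it is of type $\tA_7''$. Let $\varepsilon_q(m)$ be $0$ if $q$ divides $m$, and $1$ if not.

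\begin{Thm}\label{main}
Let $S$ be a del Pezzo surface of degree $d$. If $S$ has a singular point that appears in the table below for its degree, then
$$\lct_m(S)=\min\Big\{\lct_1(S),\ \frac{m}{f(m)}\Big\}\qquad\text{for every }m\ge1.$$
Otherwise $\lct_m(S)=\lct_1(S)$ for every $m\ge1$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}\hline
d=1&d=2&f(m)&q\\ \hline
\tA_4&&\frac12\lfloor 5m/2\rfloor&2\\
\tA_5,\ \tA_6&&\lfloor 3m/2\rfloor&2\\
\tA_7''&&\lfloor 5m/3\rfloor&3\\
\tA_7'&&2m-\varepsilon_2(m)&2\\
\tA_8&&2m-\varepsilon_3(m)&3\\
\tD_7&\tA_6&\lfloor 5m/2\rfloor&2\\
\tD_8&\tA_7&3m-\varepsilon_2(m)&2\\ \hline
\end{array}$$
\end{Thm}

In each row $f(m)/m\le f(q)/q$, with equality exactly when $q$ divides $m$. This settles Tian's question for these surfaces.

\begin{Cor}
Theorem~\ref{known} holds in every characteristic. If $\lct(S)<\lct_1(S)$, then $S$ appears in the table, and $\lct_m(S)=\lct(S)$ if and only if $q$ divides $m$. In this case the sequence $\lct_m(S)$ is neither eventually constant nor eventually monotone.
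\end{Cor}

For instance, a surface of degree $2$ with an $\tA_7$ point gives the sequence $\frac12,\frac13,\frac38,\frac13,\frac5{14},\dots$. We also correct one entry in the list of first thresholds in \cite{PW11}; see Example~\ref{correction}.

The thresholds with $m>1$ are what is needed to extend that list to higher dimensions. A \emph{del Pezzo variety} is a complex projective variety $X$ of dimension $n\ge2$ with Gorenstein canonical singularities such that $-K_X\sim(n-1)H$ for an ample Cartier divisor $H$. By \cite{Al91}, the intersection $S$ of $n-2$ general members of $|H|$ is a del Pezzo surface.

\begin{Thm}\label{higher}
If $\lct_{m(n-1)}(S)\ge\lambda$ for a general such $S$, then $\lct_m(X)\ge\lambda/(n-1)$. If $X$ is a cone over $S$, then $\lct_m(X)=\lct_{m(n-1)}(S)/(n-1)$. In particular $\lct(X)\ge\frac1{6(n-1)}$, and this is sharp for every $n$.
\end{Thm}

We do not determine the exact thresholds of del Pezzo varieties that are not cones.

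The proof of Theorem~\ref{main} does not use Theorem~\ref{known}. By Theorem~\ref{smooth} we may assume that $S$ is singular. Let $\pi\colon Y\to S$ be the minimal resolution and put $H=-K_Y=\pi^*(-K_S)$. For an effective divisor $D$ on $Y$, put
$$M(D)=\frac1{c(Y,D)}=\max_v\frac{v(D)}{A(v)}.$$
Let $M_m$ be the supremum of $M(D)$ over $D\in|mH|$, and let $\mu_m$ be the largest multiplicity of a curve in a member of $|mH|$. Then
$$\lct_m(S)=m/M_m,\qquad M_m\ge\mu_m,\qquad M_m\ge mM_1.$$

In Section~2 we bound multiplicities by reducing to degree $1$. The idea of comparing different degrees by blowing up a point of the divisor comes from \cite{PW11}. In Section~3 we deal with valuations centered at points of $Y$. Such a valuation could give a value strictly between $\mu_m$ and $m/\lct(S)$, so estimates for $\mathbb Q$-divisors are not enough. Lemma~\ref{move}, which moves a divisor inside its own linear system, resolves this difficulty. Theorem~\ref{higher} is proved in Section~4.

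\section{The multiplicities of the pluri-anticanonical divisors.}

The degree of a divisor $G$ on $Y$ is $H\cdot G$. We call $-1$-curves \emph{lines} and $-2$-curves \emph{roots}. The following facts about weak del Pezzo surfaces hold in every characteristic (see \cite{De80}, \cite{HW81}).

\begin{itemize}
\item The surface $Y$ is rational of Picard number $10-d$. Its negative curves are the lines and the roots. They generate the cone of curves if $d\le7$.
\item We have $h^0(H)=d+1$. If $d\ge2$, then $|H|$ is free. If $d=3$, then $S$ is a cubic surface.
\item Contracting a line gives a weak del Pezzo surface. For $d\ge2$, so does blowing up a point that lies on no root.
\end{itemize}

The Hodge index theorem gives $dG^2\le(\deg G)^2$. Riemann--Roch gives $h^0(G)\ge1+\frac12(G^2+\deg G)$ when $\deg G\ge0$. In particular,
\begin{equation}\label{RR}
h^0(H-G)\ge 1+d+\tfrac12(G^2-3\deg G)\qquad\text{if }\deg G\le d.
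\end{equation}
Suppose that $G$ is a sum of roots. Then $H-G$ is effective if $-G^2\le2d$. For $d=1$, the class $2H-G$ is effective if $-G^2\le6$, and $3H-G$ is effective if $-G^2\le12$.

We say that $D$ \emph{contains} $B$ if $D-B$ is effective. For pluri-anticanonical divisors this can be checked on $S$, that is, on components of positive degree. Every function $f$ in the table is superadditive, with $f(0)=0$. Thus, when we prove a superadditive bound by induction on $m$, we may assume that $D$ contains no nonzero pluri-anticanonical divisor for which the bound is known. This is an integral form of the convexity argument of \cite{Ch08}.

Let $P$ be a singular point of $S$, with exceptional curves $E_1,\dots,E_n$ and fundamental cycle $\Theta=\sum\theta_iE_i$. If $d\ge2$, then $H-\Theta$ is nef and defines the projection from $P$. If $d=1$, the member of $|H|$ through $P$ is
$$B_P=Z+\Theta,$$
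where $Z$ is a line. Indeed, $H-\Theta\sim Z+G$ for a line $Z$ and a sum of roots $G$, and $-1=Z^2=-1-2(H-\Theta)\cdot G+G^2$ forces $G=0$. Since $Z\cdot E_i=-\Theta\cdot E_i$, the support of $B_P$ has simple normal crossings unless $P$ is of type $\tA_1$ or $\tA_2$.

Define $\omega_i=\sum_j\omega_{ij}E_j$ by $\omega_i\cdot E_j=-\delta_{ij}$, and put $\rho_i=\omega_{ii}/\theta_i$. For $\tA_n$ we number the curves along the chain and put $N=n+1$. Then $\omega_{ij}=i(N-j)/N$ for $i\le j$. The inverse Cartan matrices give the following values, where the entry after a semicolon belongs to a short arm.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
&(\theta_i)&(\rho_i)\\ \hline
\tA_n&(1,\dots,1)&\rho_i=i(N-i)/N\\
\tD_n&(1,2,\dots,2,1;1)&(1,\frac22,\frac32,\dots,\frac{n-2}2,\frac n4;\frac n4)\\
\tE_6&(1,2,3,2,1;2)&(\frac43,\frac53,2,\frac53,\frac43;1)\\
\tE_7&(2,3,4,3,2,1;2)&(1,2,3,\frac52,2,\frac32;\frac74)\\
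\tE_8&(2,4,6,5,4,3,2;3)&(2,\frac72,5,4,3,2,1;\frac83)\\ \hline
\end{array}$$
For $\tD_n$ we also use the standard coordinates $E_i=e_i-e_{i+1}$ $(i<n)$ and $E_n=e_{n-1}+e_n$. Integers $x_1\ge\dots\ge x_n\ge0$ with even sum define a sum of roots $G=[x_1,\dots,x_n]$; we omit final zeros. It satisfies $-G^2=\sum x_i^2$ and has multiplicity $x_1+\dots+x_i$ along $E_i$ for $i\le n-2$.

For $D\in|mH|$ we write $D=\sum a_iE_i+R$, where $R$ contains no $E_i$.

\begin{Lem}\label{rho}
Suppose that $d\ge2$, or that $d=1$ and $D$ does not contain $B_P$. Then $R\cdot\Theta\le dm$ and $a_i\le\rho_idm$.
\end{Lem}
\pf The first inequality is $R\cdot(H-\Theta)\ge0$. The divisor $G=\sum a_jE_j-(a_i/\omega_{ii})\omega_i$ does not involve $E_i$, and $G\cdot E_j=-R\cdot E_j\le0$ for $j\ne i$. By negative definiteness it is effective. Hence $0\le-\Theta\cdot G=R\cdot\Theta-a_i/\rho_i$. \qed

Subtracting multiples of $B_P$, we see that for $d=1$ every $D\in|mH|$ satisfies
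\begin{equation}\label{max}
a_i\le m\max\{\theta_i,\rho_i\}.
\end{equation}

Every line $L$, other than $Z$ when $d=1$, has $L\cdot\Theta\le1$. If it meets $E_k$, then
\begin{equation}\label{line}
\omega_{kk}-1=(L+\omega_k)^2\le1/d,
\end{equation}
and equality implies $d(L+\omega_k)\equiv H$.

Members of $|2H|$ and $|3H|$ such as those constructed below give the upper bounds for $\lct(S)$ in \cite{PW10} and \cite{CK14}.

\begin{Prop}\label{mult1}
Let $d=1$ and let $P$ be of a type in the table of Theorem~\ref{main}. Then $a_i\le f(m)$ for every $D\in|mH|$ and every $i$. Moreover, $v(D)\ge f(m)A(v)$ for some $D\in|mH|$ and some valuation $v$ over $P$.
\end{Prop}
\pf We have $f(m+q)=f(m)+f(q)$. For the second assertion it is therefore enough to find one valuation that works for $m\le q$. For $m=1$ we always take $B_P$.

\emph{Types $\tD_7$ and $\tD_8$.} The class $2H-[1,1,1,1,1,1]$ is effective, so we may take $v=\operatorname{ord}_{E_{n-2}}$. Inequality (\ref{max}) gives $a_i\le5m/2$ and $a_i\le3m$, respectively. Suppose that $a_i=3m$ for $\tD_8$. Then $i=6$ and $D$ does not contain $B_P$, so $a_2=R\cdot\Theta\le m$. The sequence $0,a_1,\dots,a_6$ is concave, so it must be linear. Hence $a_1=m/2$ and $m$ is even.

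For type $\tA_n$, the sequence $0,a_1,\dots,a_n,0$ is concave. If $D$ does not contain $B_P$, then $a_1+a_n=R\cdot\Theta\le m$.

\emph{Type $\tA_4$.} By (\ref{max}), $a_i\le\lfloor6m/5\rfloor\le f(m)$. Since $h^0(2H-E_1-2E_2-2E_3-E_4)\ge2$, some member of $|2H|$ has multiplicity at least $5$ at $E_2\cap E_3$. Let $v$ be the order of vanishing at this point.

\emph{Type $\tA_7'$.} We have $a_i\le2m$. Equality requires that $i=4$ and that $D$ does not contain $B_P$. Then concavity gives $a_1=a_7=m/2$, so $m$ is even. If $L$ is a line meeting $E_4$, then $2(L+\omega_4)\in|2H|$ by (\ref{line}). Take $v=\operatorname{ord}_{E_4}$.

\emph{Types $\tA_5$, $\tA_6$, $\tA_7''$ and $\tA_8$.} We take $v=\operatorname{ord}_{E_3}$. The divisor $\sum\min\{i,3,N-i\}E_i$ has square $-6$, so some $T\in|2H|$ contains it. Together with (\ref{max}), this settles $\tA_5$.

Assume $N\ge7$ and write $T=\sum t_iE_i+T_0$. As $t_3>2$, the divisor $T$ does not contain $B_P$. Thus $t_1=t_n=1$, and by concavity $t_i=\min\{i,k,N-i\}$ for some $3\le k\le N/2$. A component $\Gamma$ of degree $2$ would give $(\Gamma+\sum t_iE_i)^2=\Gamma^2+2k\ge6$, contrary to the Hodge index theorem. So the part of $T$ of positive degree is a sum of two lines, which meet $E_k$ and $E_{N-k}$. We have $k=3$; for $\tA_7''$ this holds by definition, and for $\tA_8$ by (\ref{line}). Hence the two lines are distinct, and $t_i\le3=f(2)$. Let $L$ be the one that meets $E_3$.

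For $\tA_8$, the divisor $3(L+\omega_3)$ lies in $|3H|$ by (\ref{line}), and has multiplicity $6$ along $E_3$. For $\tA_7''$, the class
$$G=3H-(2E_1+4E_2+4E_3+4E_4+3E_5+2E_6+E_7)$$
is effective, and $G\cdot L=(G-L)\cdot E_3=-1$. So $G-L-E_3$ is effective, and some member of $|3H|$ has multiplicity at least $5$ along $E_3$.

To bound $a_i$, we may assume that $D$ contains neither $B_P$ nor $T$. By symmetry we may assume that $L$ is not a component of $D$. Then $a_3\le D\cdot L=m$. Concavity and Lemma~\ref{rho} give
$$a_i\le\frac{im}3\quad(3\le i\le N-3),\qquad a_i\le\frac{2(N-2)m}{N}\quad\text{(all other $i$)}.$$
Thus $a_i\le3m/2$, $5m/3$, $2m$ for $N=7,8,9$, respectively. In the last case, equality forces $0,a_1,\dots,a_6$ to be linear with $a_1=m/3$, so that $3$ divides $m$. \qed

\begin{Lem}\label{monoid}
If $2\le d\le7$, every curve on $Y$ is linearly equivalent to a sum of negative curves.
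\end{Lem}
\pf By induction on the degree with respect to an ample divisor, it suffices to show that an irreducible curve $\Gamma$ with $\Gamma^2\ge0$ is equivalent to a sum of two nonzero effective divisors. Its degree $e$ is at least $2$, and $h^0(\Gamma)\ge e+p_a(\Gamma)$. If $e=2$ and $p_a(\Gamma)=0$, then $|\Gamma|$ is a conic bundle, which has a reducible fiber. Otherwise, write $H$ as a nonnegative combination of negative curves. The coefficients of the lines add up to $d$, so some line $L$ has $\Gamma\cdot L\le e/2$. Then $h^0(\Gamma)>\Gamma\cdot L+1$, and $\Gamma-L$ is effective. \qed

\begin{Prop}\label{mult2}
For the two types of degree $2$ in the table, $\mu_m=f(m)$. For any other singular del Pezzo surface with $d\ge2$ and $\mu_1\ge2$, we have $\mu_m=m\mu_1$.
\end{Prop}
\pf First let $d=2$ and let $P$ be of type $\tA_n$ with $n=6$ or $7$. We show that $\mu_1=2$ and $\mu_m\ge f(m)$. By (\ref{line}), no line meets $E_3,\dots,E_{n-2}$. Let $B\in|H|$ be a sum of negative curves that meets $\Theta$, and let $b_i$ be its multiplicity along $E_i$. Lemma~\ref{rho} gives $b_1=b_n=1$. Hence $b_2,b_{n-1}\le2$, and since $b_2,\dots,b_{n-1}$ is linear, every $b_i$ is at most $2$. Curves of positive degree have multiplicity at most $2$ in members of $|H|$. By Lemma~\ref{rho} the same holds for any further root, which could only be of type $\tA_1$. Thus $\mu_1\le2$ by Lemma~\ref{monoid}.

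By (\ref{RR}) we can choose $B$ with $(b_i)=(1,2,\dots,2,1)$. Then $B\cdot E_2=0$ shows that some line meets $E_2$. Blowing up a general point of this line produces a diagram $\tD_{n+1}$ in degree $1$, with branch vertex $E_2$. Pushing forward the divisors from Proposition~\ref{mult1} gives $\mu_m\ge f(m)$.

We turn to the upper bounds. If $d=8$, then $Y=\mathbb F_2$ and $\mu_m=4m$. Let $d\le7$, and let $D\in|mH|$ have multiplicity $a=\mu_m$ along a curve $C$. We may assume that $a>2m$ and that $D$ is a sum of negative curves.

As long as the degree is at least $2$ and some line has multiplicity $b\ge m$, blow up a general point of that line, and give the exceptional curve the multiplicity $b-m$. The line becomes a root. We end with a weak del Pezzo surface $Y'$ of degree $d'$ and a sum of negative curves $D'\in|-mK_{Y'}|$. Its largest multiplicity is still $a$, along $C$. Anticanonical divisors on any surface between $Y'$ and $Y$ push forward to members of $|H|$.

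\emph{Case 1: $d'\ge2$.} Every line $L$ has multiplicity less than $m$ in $D'$. Since $D'\cdot L=m$, every curve meeting $L$ has multiplicity less than $2m$. Thus $C$ is a root. Moreover, if a root has multiplicity at least $2m$, then twice its multiplicity is the sum of the multiplicities of the adjacent roots.

It follows that a root of multiplicity $a$ is a branch vertex. Otherwise it would have two neighbors of multiplicity $a$, and we could continue along the chain to an end vertex of multiplicity $a$, which is impossible. So $C$ is the branch vertex $E_i$ of a diagram $\tD_n$ or $\tE_n$ with $n\le9-d'$, and $a\le\rho_id'm$.

For $\tD_n$ we also have $a<4m$. If not, the curves $E_{n-1}$ and $E_n$ have multiplicities at least $a/2\ge2m$, hence exactly $a/2$. Then $E_{n-3}$ has multiplicity $a$, which we have excluded.

In each case, the following table gives a sum of roots $G$ with $-G^2\le2d'$ whose multiplicity along $C$ is at least $a/m$.
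$$\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c||c|c|c|c|}\hline
&d'&a/m\le&G&&d'&a/m\le&G\\ \hline
\tD_4&3&3&[2,1,1]&\tD_n,\ n\ge6&\ge2&4&[1,1,1,1]\\
\tD_4&\ge4&4&[2,2]&\tE_6&2&4&(2,3,4,3,2;2)\\
\tD_5&2&3&[1,1,1,1]&\tE_6&3&6&(2,4,6,4,2;3)\\
\tD_5&\ge3&4&[2,1,1]&\tE_7&2&6&(2,4,6,5,4,2;3)\\ \hline
\end{array}$$
The case of $\tD_4$ with $d'=2$ does not occur, since $a>2m$. By (\ref{RR}) we get $a\le m\mu_1$.

\emph{Case 2: $d'=1$.} By (\ref{max}) and Proposition~\ref{mult1}, the curve $C$ is a root $E_i$ in a diagram of type $\tD$ or $\tE$. If $a\le m\theta_i$, then $a\le m\mu_1$. Otherwise $\rho_i>\max\{\theta_i,2\}$. So the diagram is $\tD_n$ with $n=7$ or $8$, we have $5\le i\le n-2$, and $a\le f(m)\le3m$, where $f$ belongs to $\tD_n$. It remains to show that either $\mu_1\ge3$, or $d=2$ and $S$ has a point of type $\tA_{n-1}$.

The exceptional curves of $Y'\to Y$ form disjoint chains. Each chain ends in a line, which we call terminal. A line on $Y'$ is either $Z$, which meets $E_2$, or it meets exactly one component of $Z+\Theta$, and that component has multiplicity one. The orthogonal complement of $\tD_7$ in the lattice $\tE_8$ contains no root, so $Y'$ has no other roots. A terminal line meets a root. It therefore meets exactly one, namely $E_1$, $E_2$, $E_{n-1}$ or $E_n$.

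Suppose that a terminal line meets $E_1$ or $E_2$, and contract it. On the resulting surface of degree $2$, the curves $E_3,\dots,E_n$ form a diagram $\tD_{n-2}$. Its divisor $[1,1,1,1]$ has multiplicity at least $3$ along $C$. Hence $\mu_1\ge3$.

Now suppose that every terminal line meets $E_{n-1}$ or $E_n$, and, say, that one meets $E_n$. If $d=2$, then $S$ has a point of type $\tA_{n-1}$. Let $d\ge3$. The branch vertex is not exceptional over $Y$, since it meets three roots. Hence neither is $E_2$. Contract the terminal line meeting $E_n$, and then either another terminal line or, if there is none, the curve $E_n$. We obtain a surface of degree $3$ over $Y$, and the contracted curves are disjoint from $Z,E_1,\dots,E_4$. The divisor
$$2Z+2E_1+3E_2+2E_3+E_4$$
has degree $2$ and square $0$. By (\ref{RR}) it is contained in an anticanonical divisor, so $\mu_1\ge3$. \qed

\begin{Prop}\label{reduced}
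Let $S$ be singular with $d\ge2$ and $\mu_1=1$. Then one of the following holds:
\begin{enumerate}
\item $d=3$, all singular points are of type $\tA_1$, and $M_1\ge3/2$;
\item $d=2$, all singular points are of type $\tA_1$, and $M_1\ge4/3$;
\item $d=2$, all singular points are of type $\tA_1$ or $\tA_2$, type $\tA_2$ occurs, and $M_1\ge3/2$.
\end{enumerate}
In each case $\mu_m\le mM_1$.
\end{Prop}
\pf Chains of roots with multiplicities $(2)$, $(2,1)$ and $(1,2,1)$ have squares $-8$, $-6$ and $-4$. So (\ref{RR}) gives the restrictions on the degree and the singularities.

In case 1, every root meets a line, because the negative curves generate the cone of curves. In case 3, two roots meet. In both cases the two curves satisfy $h^0(H-C_1-C_2)\ge2$. Hence some member of $|H|$ has multiplicity at least $3$ at $C_1\cap C_2$, and $M_1\ge3/2$. In case 2, let $E$ be a root. The pencil $|H-E|$ cuts out a pencil of degree $2$ on $E$, which has a non-reduced member. The corresponding member of $|H|$ gives $M_1\ge4/3$.

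Let $D\in|mH|$ contain no member of $|H|$. Roots and curves of degree at least $2$ have multiplicity at most $mM_1$, by Lemma~\ref{rho} and by $\deg D=dm$. Let a line $L$ have multiplicity $a>0$. If $L$ meets the exceptional curves of a point of type $\tA_1$ or $\tA_2$, then these curves have multiplicity at least $a/2$ or $a/3$, respectively.

Let $d=3$. If $L$ met two roots $E$ and $E'$, then $H-2L-E-E'$ would be effective by (\ref{RR}). So $L$ meets at most one. Let $Q$ be the strict transform of the residual conic of a general plane through $\pi(L)$; it is nef. Either $Q\cdot L=2$, or $L$ meets a root $E$ and $Q\cdot L=Q\cdot E=1$. Thus $2m=D\cdot Q\ge3a/2$, and $a\le mM_1$.

Let $d=2$. By (\ref{RR}) there is a member $L+L'+\Theta_1+\dots+\Theta_s$ of $|H|$, where the $\Theta_j$ are fundamental cycles. The line $L'$ is not a component of $D$. Both lines meet each $\Theta_j$ once, and $H\cdot L'=1$ gives $L\cdot L'+s=2$. Hence $m=D\cdot L'$ is at least $a$ in case 2, and at least $2a/3$ in case 3. \qed

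\section{Log canonical thresholds.}

Let $C_1$ and $C_2$ be curves that are smooth and transversal at $p$. We call a valuation \emph{monomial} if its divisor is obtained by successively blowing up nodes over $p$ of the total transform of $C_1+C_2$. These are the weighted orders in local equations of $C_1$ and $C_2$, and they satisfy $A(v)=v(C_1)+v(C_2)$.

The first part of the next lemma is the usual inversion of adjunction. The second is a variant of an inequality of Cheltsov \cite{Ch14}.

\begin{Lem}\label{local}
Let $\Delta$ be an effective $\mathbb Q$-divisor on a smooth surface that is not Kawamata log terminal at $p$. Suppose that its components through $p$ have coefficients less than $1$.
\begin{enumerate}
\item If $C$ is smooth at $p$ and has coefficient $a\ge0$, then $((\Delta-aC)\cdot C)_p>1$. In particular $\mult_p\Delta>1$.
\item Write $\Delta=aC_1+bC_2+\Omega$, where $\Omega$ contains neither $C_1$ nor $C_2$. If $\mult_p\Omega\le1$, then $v(\Delta)\ge A(v)$ for some monomial valuation $v$, and
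$$\frac{1-b}{(\Omega\cdot C_1)_p}+\frac{1-a}{(\Omega\cdot C_2)_p}\le1.$$
\end{enumerate}
\end{Lem}
\pf For 1, it suffices to show that $(\Omega\cdot C)_p\le1$ implies $v(C+\Omega)\le A(v)$ for every $v$ centered at $p$. We use induction on the number of blow ups needed to extract $v$. Blow up $p$, with exceptional curve $F$. The log pull-back is $\tilde C+\tilde\Omega+rF$, where $r=\mult_p\Omega\le1$. At $\tilde C\cap F$, the local intersection number of $\tilde\Omega+rF$ with $\tilde C$ is $(\Omega\cdot C)_p\le1$. At the other points of $F$ we use $\tilde\Omega\cdot F\le1$. In both cases the induction hypothesis applies.

For 2, blow up nodes until the strict transform of $\Omega$ passes through none. This process ends, since each step lowers the local intersection numbers at the nodes. Every exceptional curve meets the strict transform of $\Omega$ with intersection number at most $\mult_p\Omega\le1$. If all exceptional curves had coefficients less than $1$ in the log pull-back, part 1 would show that the pair is Kawamata log terminal over $p$. So one of them gives the required $v$. Put $\lambda_i=v(C_i)$. The inequality follows from
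$$(1-a)\lambda_1+(1-b)\lambda_2\le v(\Omega)\le\min\big\{\lambda_2(\Omega\cdot C_1)_p,\ \lambda_1(\Omega\cdot C_2)_p\big\}.$$ \qed

\begin{Lem}\label{move}
Let $C_1,C_2\subset Y$ and $p$ be as above, and let $D$ be an effective divisor. There is $D^*\in|D|$ such that $v(D^*)\ge v(D)$ for all monomial $v$, and such that every component $\Gamma\ne C_1,C_2$ of $D^*$ through $p$ satisfies
$$(H-C_1-C_2)\cdot\Gamma\le0.$$
\end{Lem}
\pf For $D_1\in|D|$, let $V(D_1)$ be the linear subsystem of divisors $D_2$ with $v(D_2)\ge v(D_1)$ for all monomial $v$. Choose $D^*\in V(D)$ with $\dim V(D^*)$ minimal. Suppose that a component $\Gamma$ violates the inequality.

Let $\sigma\colon Y'\to Y$ be a sequence of blow ups of nodes after which the strict transform $\Gamma'$ passes through no node over $p$. Let $C'$ be the reduced total transform of $C_1+C_2$. Then $-K_{Y'}=\sigma^*(H-C_1-C_2)+C'$ and $C'\cdot\Gamma'\ge1$. By Riemann--Roch,
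$$h^0(\Gamma')\ge p_a(\Gamma')-K_{Y'}\cdot\Gamma'\ge2.$$
So some $\Gamma_1\in|\Gamma'|$ passes through a node over $p$. We have $\sigma^*\sigma_*\Gamma_1=\Gamma_1+\sigma^*\Gamma-\Gamma'$. Therefore $v(\sigma_*\Gamma_1)=v(\Gamma)+v(\Gamma_1)$ for every monomial $v$, and $v(\Gamma_1)>0$ for some such $v$. Hence $V(D^*-\Gamma+\sigma_*\Gamma_1)$ is strictly smaller than $V(D^*)$, a contradiction. \qed

The proofs below share the following setting. We are given a superadditive function $g$, with $g(0)=0$ and $g(1)\ge1$, such that $\mu_m\le g(m)$ for all $m$. We want to prove $M_m\le g(m)$. Suppose that $D\in|mH|$ has $M=M(D)>g(m)$, with $m$ minimal. Put
$$\Delta=D/M\equiv cH,\qquad c=m/M<1/g(1).$$
Then $\Delta$ satisfies the hypotheses of Lemma~\ref{local} at some point $p$. Two remarks will be used repeatedly.
\begin{itemize}
\item By minimality and the subadditivity of $M(\cdot)$, the divisor $D$ contains no $B\in|H|$ with $M(B)\le g(1)$.
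\item Every line $L$ through $p$ is a component of $D$, since $\Delta\cdot L=c<\mult_p\Delta$.
\end{itemize}
The same applies if $M$ and the multiplicities are computed only near $\pi^{-1}(P)$, for a point $P\in S$. We write $M_m(P)$ for this local version of $M_m$.

\begin{Prop}\label{deg1}
Let $d=1$ and $P\in S$. If $P$ is of a type in the table, then $M_m(P)=f(m)$. Otherwise $M_m(P)=mM_1(P)$.
\end{Prop}
\pf Let $g(m)$ be the asserted value. The lower bounds and the bounds on multiplicities follow from Proposition~\ref{mult1} and (\ref{max}). The assertion holds for $m=1$, since $B_P$ has simple normal crossings for the types in the table. So we are in the setting above, with $m\ge2$, and $D$ contains no member of $|H|$.

If $P$ is smooth, take a member of $|-K_S|$ through $P$. It is irreducible and reduced, so it gives $\mult_p\Delta\le c<1$, which is impossible. Thus $P$ is singular, and $R\cdot\Theta\le m<M$. By Lemma~\ref{local}, the point $p$ is the intersection of two roots $E_i$ and $E_j$, and $v(D)\ge MA(v)$ for a monomial $v$.

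Let $D^*$ be given by Lemma~\ref{move}. It has a component $\Gamma\ne E_i,E_j$ through $p$, since otherwise $v(D^*)\le g(m)A(v)$. Unless $P$ is of type $\tA_2$, such a curve is not a component of $B_P$, and so
\begin{equation}\label{wall}
\theta_i\Gamma\cdot E_i+\theta_j\Gamma\cdot E_j\le\Gamma\cdot B_P=\deg\Gamma\le\Gamma\cdot E_i+\Gamma\cdot E_j.
\end{equation}
This excludes types $\tD$ and $\tE$, where one of $\theta_i,\theta_j$ is at least $2$.

Let $P$ be of type $\tA_n$ and $j=i+1$. Rescale $v$ so that $v(E_i)=1-t$ and $v(E_{i+1})=t$. Put $r=i+t$ and write $v=v_r$. As $v_r(R)\le tR\cdot E_i$, we have $v_r(D)\le a_i+t(a_i-a_{i-1})\le a_1r$. By symmetry and $a_1+a_n\le m$,
\begin{equation}\label{tent}
M\le v_r(D)\le\min\{a_1r,\ a_n(N-r)\}\le\frac{r(N-r)}N\,m.
\end{equation}
For $N\le4$ this gives $M\le m$, a contradiction. Let $N\ge5$.

Suppose that $i=1$; the case $i=n-1$ is symmetric. If $N=5$, then $M\le6m/5\le f(m)$ unless $m=3$. For $m=3$ we have $M\le5a_1a_4/(a_1+a_4)\le10/3<f(3)$. If $N\ge6$, then $M$ is at most the integer $\min\{2a_1,(N-1)a_n\}$, which is at most $2m(N-1)/(N+1)$. So $M\le\lfloor3m/2\rfloor$ for $N=6,7$, and $M\le\lfloor5m/3\rfloor$ for $N=8,9$. In all cases $M\le f(m)$, a contradiction.

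Thus $2\le i\le N-3$. By (\ref{wall}), the curve $\Gamma$ meets no other component of $B_P$, and its degree is $u+w$, where $u=\Gamma\cdot E_i\ge1$ and $w=\Gamma\cdot E_{i+1}\ge1$. Hence $\Gamma^2\ge u+w-2\ge0$. The Hodge index theorem for $\Gamma+u\omega_i+w\omega_{i+1}$ gives
$$\Gamma^2+\omega_{ii}u^2+2\omega_{i,i+1}uw+\omega_{i+1,i+1}w^2\le(u+w)^2.$$
For $N\ge6$ this is impossible, because $\omega_{i,i+1}\ge1$ and $\omega_{ii},\omega_{i+1,i+1}>1$. For $N=5$ it reads $\Gamma^2+(u-w)^2/5\le0$, so $u=w=1$.

In this last case, every component of $D^*$ through $p$ other than $E_2$ and $E_3$ is smooth at $p$ and transversal to both. So $v_r(D^*)$ is linear in $r$ on $[2,\frac52]$ and on $[\frac52,3]$. At $r=2$ and $r=3$ it is at most $f(m)$, by Proposition~\ref{mult1}. At $r=\frac52$ it lies in $\frac12\mathbb Z$. It is also at most $5m/4$ there: subtract multiples of $B_P$, which has value $1$, and use the upper bound in (\ref{tent}). Hence $M\le f(m)$, a contradiction. \qed

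From now on $d\ge2$. By the Hodge index theorem, a nonzero effective divisor of degree $e<d$ has square less than $e$. This has two consequences.
\begin{itemize}
\item Two distinct negative curves of total degree less than $d$ have intersection number at most $1$.
\item Three distinct negative curves of total degree less than $d$ have no common point.
\end{itemize}

\begin{Lem}\label{node}
In the setting above, suppose that $g(1)\ge3/2$. Then $p$ does not lie on two negative curves $C_1,C_2$ whose total degree $k$ is at most $d-2$.
\end{Lem}
\pf Suppose that it does. The curves are transversal at $p$. Write $\Delta=aC_1+bC_2+\Omega$. The number $\Omega\cdot(C_1+C_2)$ equals $2c$ for two lines, $c+b$ for a line $C_1$ and a root $C_2$, and $a+b$ for two roots. It is less than $2$, so $\mult_p\Omega<1$. Hence $v(D)\ge MA(v)$ for a monomial $v$.

The divisor $D^*$ of Lemma~\ref{move} is again a minimal counterexample. It must have a third component $\Gamma$ through $p$, and $\Gamma^2\ge0$ since $k+1<d$. The class $G=H-C_1-C_2$ has square $d-k-2\ge0$ and positive degree, while $G\cdot\Gamma\le0$. By the Hodge index theorem, $G$ and $\Gamma$ are proportional and have square zero. Both then have degree $2$, so $B=C_1+C_2+\Gamma$ lies in $|H|$. As $\Gamma\cdot C_1=\Gamma\cdot C_2=1$, the only singular point of $B$ is an ordinary triple point, and $M(B)=3/2\le g(1)$.

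Lines through $p$ are components of $D^*$. So are roots through $p$, since they have intersection number zero with $D^*$. Thus $D^*$ contains $B$, a contradiction. \qed

\begin{Prop}\label{nonreduced}
If $S$ is singular, $d\ge2$ and $\mu_1\ge2$, then $M_m=\mu_m$.
\end{Prop}
\pf Take $g(m)=\mu_m$, which is superadditive by Proposition~\ref{mult2}. Then $c<1/2$. Choose a conic bundle on $Y$, and let $F$ be its fiber through $p$. Since $\Delta\cdot F=2c<1$, Lemma~\ref{local} shows that $p$ lies on two components $C_1,C_2$ of $F$. They are negative curves, and their total degree $k$ is at least $d-1$ by Lemma~\ref{node}. In particular, we may assume that $C_1$ is a line.

Write $\Delta=aC_1+bC_2+\Omega$ and $w=(\Omega\cdot C_2)_p$. Lemma~\ref{local} gives $c+a>1$ and $a+w>1$. So $a>1/2$, and likewise $b>1/2$ if $k=2$. If $d=k=2$, this contradicts $a+b\le\deg\Delta<1$.

There remain the cases $(d,k)=(2,1)$ and $(3,2)$. Here no component $\Gamma$ of $\Omega$ through $p$ is a root, and $\Gamma\cdot C_2\le\deg\Gamma$. In the first case this follows from the nefness of $H-\Theta$. In the second it follows by intersecting with a general plane through $\pi(C_2)$. Therefore
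$$cd=\deg\Delta\ge a+(k-1)b+w>\frac{k+1}2=\frac d2,$$
a contradiction. \qed

For smooth points of $S$, the next proof adapts arguments of \cite{Ch08} and \cite{CPW16}.

\begin{Prop}\label{last}
If $S$ is singular, $d\ge2$ and $\mu_1=1$, then $M_m=mM_1$.
\end{Prop}
\pf By Proposition~\ref{reduced} we may take $g(m)=mM_1$. Then $c<3/4$, and $c<2/3$ in cases 1 and 3 of that proposition. Every member of $|H|$ is reduced. So each has a component of positive degree that is not a component of $D$.

\emph{Case 1: $d=3$, and $p$ lies on no root.} The tangent plane section $T$ of $S$ at $p$ is a reduced plane cubic, singular at $p$. Let $L_1,\dots,L_s$ be its lines through $p$. They are components of $D$, so $s\le2$. The only remaining component of $T$ is then not in $D$. Write $\pi_*\Delta=\sum b_jL_j+\Omega$, where $\Omega$ and $T$ have no common component. Then
$$2>3c\ge\sum b_j+(\Omega\cdot T)_p.$$
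For $s=0,1,2$ the right side is at least
$$2\mult_p\Omega,\qquad(\Omega\cdot L_1)_p+(b_1+\mult_p\Omega),\qquad\big(b_2+(\Omega\cdot L_1)_p\big)+\big(b_1+(\Omega\cdot L_2)_p\big),$$
respectively. Each of these exceeds $2$ by Lemma~\ref{local}, a contradiction.

\emph{Case 2: $d=3$, and $p$ lies on a root $E$.} By Lemma~\ref{node}, no other negative curve passes through $p$. Write $\Delta=aE+\Omega$. Then $1<(\Omega\cdot E)_p\le2a<2$. The projection $Y\to\mathbb P^2$ given by $|H-E|$ is an isomorphism near $p$. Hence
$$\mult_p\Omega\le\Omega\cdot(H-E)=3c-2a<2(1-a)<1.$$
Apply part 2 of Lemma~\ref{local} to $E$ and a general smooth curve through $p$. It gives $\frac1{2a}+\frac{1-a}{\mult_p\Omega}\le1$. But both terms exceed $1/2$.

\emph{Case 3: $d=2$, and $p$ lies on no root.} A general member of $|H|$ through $p$ shows that $m_0=\mult_p\Delta\le2c<2$. Blow up $p$, with exceptional curve $F$. The divisor $\tilde\Delta+(m_0-1)F$ satisfies the hypotheses of Lemma~\ref{local} at some $p'\in F$. Hence $m_0+\mult_{p'}\tilde\Delta>2$. As $h^0(H)=3$, some $B\in|-K_S|$ passes through $p$ and is either singular there or has tangent direction $p'$.

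If $B$ is irreducible, it is not in $D$, and $2c\ge m_0+\mult_{p'}\tilde\Delta>2$, which is false. So $B$ is the image of two lines $L$ and $L'$, where $L'$ is not in $D$. Then $p\notin L'$, so $p\in L$ and $p'\in\tilde L$. Write $\Delta=aL+\Omega$. Lemma~\ref{local} for $\tilde L$ gives $(\Omega\cdot L)_p>2-a$. On the other hand, $(\Omega\cdot L)_p\le\pi_*\Omega\cdot B=2c-a$, a contradiction.

\emph{Case 4: $d=2$, and $p$ lies on a root $E$.} By Lemma~\ref{node}, no other root passes through $p$. Let $\Theta$ be the fundamental cycle containing $E$. Let $F$ be the fiber through $p$ of the conic bundle $|H-\Theta|$. It is reduced and does not contain $E$. It is also smooth at $p$. Otherwise two of its lines would pass through $p$, and $D$ would contain $F+\Theta$.

Let $C$ be the component of $F$ through $p$, and let $a$ be the coefficient of $E$ in $\Delta$. Let $\Omega$ be the part of $\Delta$ formed by the horizontal curves outside $\Theta$. We claim that $a+\Omega\cdot F>1$. If $C$ is not in $D$, this follows from $\mult_p\Delta>1$. If $C$ is in $D$, then $C\ne F$, so $C$ is a line with $C\cdot E=1$, and the claim follows from Lemma~\ref{local} for $C$.

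If $\Theta=E$, then Lemma~\ref{local} for $E$ gives $2a>1$. So $2c=\Delta\cdot F=2a+\Omega\cdot F>3/2$, contrary to $c<3/4$. If $\Theta=E+E'$, let $a'$ be the coefficient of $E'$. Then $2a-a'>1$ and $2a'\ge a$, so $a'>1/3$. Hence $2c=a+a'+\Omega\cdot F>4/3$, contrary to $c<2/3$. \qed

\noindent{\bfseries\itshape Proof of Theorem~\ref{main}.} The smooth case is Theorem~\ref{smooth}. For $d=1$ we have $M_m=\sup_PM_m(P)$, and Proposition~\ref{deg1} applies. Two different types from the table cannot occur together, since there are at most eight roots. For $d\ge2$, apply Propositions~\ref{mult2}, \ref{nonreduced} and~\ref{last}. \qed

For a singular surface with $2\le d\le7$ and $\mu_1\ge2$, we have also shown that $\lct_1(S)=1/\mu_1$. By Lemma~\ref{monoid}, this number depends only on the classes of the negative curves in the Picard lattice, and not on the characteristic. When $\mu_1=1$ more care is needed. The main theorem of \cite{PW11} assigns the value $2/3$ to every surface of degree $2$ with a single $\tA_1$ point, but the general such surface has a larger threshold.

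\begin{Ex}\label{correction}\upshape
Over $\mathbb C$, let $S\subset\mathbb P(1,1,1,2)$ be given by
$$w^2=xyz^2+h_3(x,y)z+h_4(x,y),$$
where $h_3$ and $h_4$ are general forms of degrees $3$ and $4$. Its only singular point is of type $\tA_1$; let $E$ be the root over it. A member of $|H|$ disjoint from $E$ has the form $w^2=h$ for a nonzero binary quartic $h$, so it has at worst a tacnode. Any other member is the sum of $E$ and a conic
$$w^2=\alpha\beta z^2+h_3(\alpha,\beta)zt+h_4(\alpha,\beta)t^2,\qquad(\alpha:\beta)\in\mathbb P^1,$$
on which $E$ is cut out by $t=0$. The conic is singular at a point of $E$ only if $\alpha\beta=h_3(\alpha,\beta)=0$, which does not happen. It is tangent to $E$ when $\alpha\beta=0$. Thus $\lct_1(S)=3/4$, and Theorem~\ref{main} gives $\lct_m(S)=3/4$ for all $m$.
\end{Ex}

\section{Del Pezzo varieties.}

We now prove Theorem~\ref{higher}. Put $k=m(n-1)$ and let $D\in|-mK_X|=|kH|$. Let $c$ be a rational number with $0<c<\lambda$; note that $\lambda\le1$. Suppose that $(X,\frac ckD)$ is not Kawamata log terminal. Let $\mathcal J$ be its multiplier ideal, and let $V\ne\varnothing$ be the subscheme defined by $\mathcal J$.

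For $1\le j\le n-2$, the divisor $-jH-K_X-\frac ckD\equiv(n-1-j-c)H$ is ample. By Nadel vanishing (\cite[Section~9.4]{La04}), the sheaves $\mathcal J(-jH)$ and $\mathcal O_X(-jH)$ have no higher cohomology. They have no sections either. So the Hilbert polynomial of $V$ vanishes at $-1,\dots,-(n-2)$, and $\dim V\ge n-2$.

Consequently, a general surface section $S$ meets $V$. By inversion of adjunction, $(S,\frac ckD|_S)$ is not Kawamata log terminal. As $D|_S\in|-kK_S|$, this contradicts $c<\lct_k(S)$. Hence $\lct_m(X)\ge m\lambda/k=\lambda/(n-1)$.

The $n$-dimensional cone over $S$ is $X=\operatorname{Proj}\mathcal R[u_1,\dots,u_{n-2}]$, where $\mathcal R$ is the anticanonical ring of $S$ and each $u_i$ has degree $1$. It is a del Pezzo variety whose general surface section is $S$. Outside its vertex it is a vector bundle over $S$. So the cone over $D_S\in|-kK_S|$ is a member of $|kH|$ with threshold at most $c(S,D_S)$. This gives the opposite inequality for cones.

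Finally, $\lct_1(S)\ge1/6$ for every complex del Pezzo surface, with equality when $d=1$ and $S$ has an $\tE_8$ point (\cite{Pa01}, \cite{Pa03}, \cite{PW11}). By Theorem~\ref{main} the same holds for every $\lct_k(S)$. The last assertion of Theorem~\ref{higher} follows. \qed

\end{document}
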